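# The sharp coupling range and the second term in the probabilistic Weyl law for Berezin–Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the almost sure Weyl law for $T_Nf+\delta W$ in the range $e^{-o(N)}\le\delta\le o(N^{-d/2})$. It holds for every smooth symbol and for arbitrary non-degenerate independent noise of bounded second moment, including discrete noise. There is also a version for rough symbols. For every real-analytic symbol with $\{\operatorname{Re}f,\operatorname{Im}f\}\not\equiv0$, the lower bound on $\delta$ is necessary. We also find the second term of the Weyl law.

## 1. Introduction

Let $(X,\sigma)$ be a compact connected Kähler manifold of complex dimension $d$. Let $\mathcal L$ be a Hermitian holomorphic line bundle with local squared norm $|v|^2e^{-\Phi}$, where $\sigma=i\partial\bar\partial\Phi$. Write $\mu$ for the Liouville measure normalized to mass one, and $\{\cdot,\cdot\}$ for the Poisson bracket of $\sigma$.

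Let $\Pi$ be the orthogonal projection onto $H^0(X,\mathcal L^N)$. Its rank is $n\asymp N^d$. Put $T(f)=T_Nf=\Pi f\Pi$. Let $W$ be a random $n\times n$ matrix, written in any orthonormal basis, and let $\delta=\delta_N>0$. Set
$$h=1/N,\qquad \varepsilon=\delta\sqrt n,\qquad L=\log(1/\varepsilon).$$
The *Weyl law* is the statement that the empirical measure of the eigenvalues $\lambda_1,\dots,\lambda_n$ of $T(f)+\delta W$ converges weakly to $f_*\mu$.

### Previous results

Oltman [O] considered smooth $f$ satisfying, for some $\kappa\in(0,1]$,
$$\mu(|f-z|^2\le t)=O(t^\kappa)\quad\text{uniformly in }z.\tag{1.1}$$
He proved the almost sure Weyl law for complex Gaussian $W$ and $e^{-N^\beta}\lesssim\delta\lesssim N^{-d/2-c}$, where $\beta<\min(2c\kappa,\kappa/(\kappa+1))\le 1/2$. For general centered i.i.d. entries he treated $\delta=N^{-d}$.

On tori, Vogel [V1], following [HS, CZ], obtained quantitative counting results under a local form of (1.1). For Gaussian noise he allows $\delta=e^{-N^\beta}$ with $\beta<\kappa$. For i.i.d. noise with four moments he allows polynomially small $\delta$.

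More recently, Noël [N] treated piecewise Hölder twisted Toeplitz matrices, assuming (1.1) and polynomial coupling, with convergence in probability. Bertoni [Be] treated diagonal noise on tori, which we do not consider. For ordinary Toeplitz matrices see [BPZ, SV], and [Ba], which includes exponentially small noise. For the one-dimensional model $hD_x+g(x)$, Vogel [V2] described how the eigenvalue intensity depends on the coupling.

### New results

Call $W$ **admissible** if its entries are independent and, for some fixed $p\in(0,1)$,
$$\mathbb E|w_{ij}|^2\le 1/p,\qquad \sup_{a\in\mathbb C}\mathbb P(|w_{ij}-a|\le p)\le1-p .$$
Independent copies of any non-constant square-integrable variable are admissible. Nothing is assumed about the joint law for different $N$.

**Theorem 1.** *Let $f\in L^\infty(X)$ satisfy, for some $s\in(0,1]$ and all $r>0$,*
$$\iint_{\operatorname{dist}(x,y)\le r}|f(x)-f(y)|^2\,d\mu\,d\mu\le Cr^{2d+2s}.\tag{1.2}$$
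*Let $W$ be admissible. If $\varepsilon\to0$ and $L=o(N^s)$, then the Weyl law holds almost surely. This remains true if a deterministic operator of norm $O(N^{-1/2})$ is added to $T(f)$.*

Condition (1.2) holds with $s=1$ for Lipschitz symbols, and with $s=1/2$ for indicators of smooth domains. The last sentence of the theorem covers the symbols $f\sim\sum N^{-j}f_j$ of [O]. Thus (1.1) is removed, and for smooth symbols the range $e^{-o(N)}\le\delta\le o(N^{-d/2})$ is allowed for all admissible noise.

The condition $\varepsilon\to0$ cannot be dropped, as $f=0$ and the circular law show. The next theorem shows that the other end of the range is exact. We say that the **data are analytic** if $f$ and the metric of $\mathcal L$ are real-analytic.

**Theorem 2.** *Suppose the data are analytic and $\{\operatorname{Re}f,\operatorname{Im}f\}\not\equiv0$. For each $a>0$ there is $a'>0$ such that, for large $N$ and every matrix $E$ with $\|E\|\le e^{-aN}$,*
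$$\frac1n\sum_j|\lambda_j(T(f)+E)|^2\le\int|f|^2d\mu-a'.$$
*Consequently, for admissible $W$ and $\varepsilon\to0$, the Weyl law holds almost surely if $L=o(N)$, and fails almost surely otherwise.*

**Theorem 3 (two-term Weyl law).** *Let $f\in C^\infty(X)$ and $\phi\in C_c^\infty(\mathbb C)$. Then*
$$\frac1n\sum_j\phi(\lambda_j)=\int\phi(f)\,d\mu-\frac{L}{2N}\int(\Delta\phi)(f)\,\big|\{\operatorname{Re}f,\operatorname{Im}f\}\big|\,d\mu+o\Big(\frac LN\Big)$$
*in each of the following cases.*

1. *In probability, if $W$ has i.i.d. standard complex Gaussian entries, $\varepsilon\le N^{-1/2-c}$ for some $c>0$, and either $L=O(\log N)$, or the data are analytic and $L=o(N)$.*
2. *Almost surely, if $W$ is admissible, the data are analytic, $L=o(N)$ and $L/\log^2N\to\infty$.*

Theorem 1 follows from an abstract statement. Below, $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**Theorem 4.** *For each $N$, let $F$ be a normal operator, $\Pi$ an orthogonal projection of finite rank $n\ge cN$, and $P$ an operator on $\operatorname{ran}\Pi$. Assume that $\|F\|$ and $\|P\|$ are bounded in $N$, and put*
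$$\theta=n^{-1}\|F\Pi-P\Pi\|_2^2 .$$
*Suppose the probability measures $\nu_N:\phi\mapsto n^{-1}\operatorname{Tr}\Pi\phi(F)\Pi$ converge weakly to $\nu$. If $W$ is admissible, $\varepsilon\to0$ and $\theta L\to0$, then the empirical eigenvalue measure of $P+\delta W$ converges weakly to $\nu$ almost surely.*

For example, $n\times n$ Toeplitz matrices with symbol in $L^\infty\cap H^{1/2}(S^1)$ have $\theta=O(1/n)$, so every $L\to\infty$ with $L=o(n)$ is allowed.

The main idea is to estimate everything on average over the spectral parameter. This removes the need for (1.1) (Lemma 5). It also replaces Littlewood–Offord estimates by a pseudospectral bound valid for arbitrarily small $\delta$ (Proposition 7). We do not claim that the range in Theorem 1 is optimal when $s<1$.

### Standard facts used

**(B1)** The Bergman density $\rho(x)=\Pi(x,x)$ equals $n(1+O(h))$ uniformly. Hence $\operatorname{Tr}T(a)=n\int a\,d\mu+O(nh\|a\|_\infty)$. Also $|\Pi(x,y)|\le CN^de^{-c\sqrt N\operatorname{dist}(x,y)}$. See [MM1, MM2].

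**(B2)** For smooth $a,a'$ there is a complete expansion $T(a)T(a')\sim\sum_jh^jT(C_j(a,a'))$ in operator norm, with smooth coefficients. Here $C_0(a,a')=aa'$, and $[T(a),T(a')]=\pm ihT(\{a,a'\})+O(h^2)$, the sign being a matter of convention. See [BMS, MM1].

**(B3)** Suppose the metric is real-analytic. Let $\Psi$ be the holomorphic function with $\Psi(x,\bar x)=\Phi(x)$. Up to an error of pointwise norm $O(e^{-cN})$, the kernel $\Pi(x,y)$ equals $N^de^{N\Psi(x,\bar y)}a_N(x,\bar y)$ in a small fixed neighborhood of the diagonal, and equals zero outside it. The functions $a_N$ are holomorphic and uniformly bounded. The neighborhood may be shrunk at the cost of decreasing $c$. In particular $|\Pi(x,y)|\le CN^de^{-cN\operatorname{dist}(x,y)^2}$. See [RSV, D].

Throughout, $N$ is large and $D$ is a fixed, sufficiently large closed disc centered at $0$. Integrals over $D$ or $\mathbb C$ are with respect to area in $z$. By scaling, we assume that $\|f\|_\infty$, $\|F\|$ and $\|P\|$ are at most $1$.

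## 2. Counting small singular values on average

For a matrix $M$, let $\mathcal N_M(z,t)$ be the number of singular values of $M-z$ that are at most $t$. Put
$$U_M^t(z)=\tfrac12\log\det\big((M-z)^*(M-z)+t^2\big).$$
Then
$$\sum_j\phi(\lambda_j(M))=\frac1{2\pi}\int\Delta\phi\,U^0_M,\qquad U_M^\eta-U_M^0=\int_0^\infty\mathcal N_M(z,t)\frac{\eta^2}{t^2+\eta^2}\frac{dt}t.\tag{2.1}$$
Writing $s_j$ for singular values, we also have, for $t>0$,
$$|U^t_{M+E}-U^t_M|\le\sum_j\log(1+s_j(E)/t).\tag{2.2}$$
To see this, multiply the $2n\times n$ matrix $\binom{M+E-z}{t}$ on the right by $((M-z)^*(M-z)+t^2)^{-1/2}$. The result is an isometry plus a matrix with singular values at most $s_j(E)/t$. The product of its singular values is $\exp(U^t_{M+E}-U^t_M)$. This gives one inequality, and the other follows by symmetry.

**Lemma 5.** *In the setting of Theorem 4, for all $r>0$,*
$$\int_{\mathbb C}\mathcal N_P(z,r)\le Cn(\theta+r^2),$$
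*with an absolute constant $C$.*

The proof adapts Cwikel's splitting argument [C]; see also [HKRV].

*Proof.* Put $H=F\Pi-P\Pi$ and $V=|H|+|H^*|+4r\Pi$. Then $V$ has finite rank and $\operatorname{Tr}V^2\le Cn(\theta+r^2)$.

Write $F-z=\omega|F-z|$, with $\omega$ a unitary function of $F$, and let $\Lambda=|F-z|+r$. There is a subspace of $\operatorname{ran}\Pi$ of dimension $\mathcal N_P(z,r)$ on which $\|(P-z)u\|\le r\|u\|$. On it, the mixed Schwarz inequality gives
$$\langle\Lambda u,u\rangle\le|\langle Hu,\omega u\rangle|+2r\|u\|^2\le\tfrac12\langle Vu,u\rangle+\tfrac12\langle V\omega u,\omega u\rangle .$$
With $K=V^{1/2}\Lambda^{-1/2}$ and $v=\Lambda^{1/2}u$, this reads $2\|v\|^2\le\|Kv\|^2+\|K\omega v\|^2$. If $v\ne0$, the vectors $v$ and $\omega v$ therefore cannot both be orthogonal to all right singular vectors of $K$ with singular value at least $1$. Hence
$$\mathcal N_P(z,r)\le2\,\#\{j:s_j(K)\ge1\}.$$

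Let $K'=\int_0^\infty V^{1/2}e^{-tV}e^{-t\Lambda}\Lambda^{1/2}dt$. For $S\ge0$ we have $\int_0^\infty\|S^{1/2}e^{-tS}x\|^2dt\le\frac12\|x\|^2$, so Cauchy–Schwarz gives $\|K'\|\le\frac12$. Thus $\mathcal N_P(z,r)\le8\|K-K'\|_2^2$.

If $Ve=\lambda e$ with $\|e\|=1$ and $\lambda>0$, then $(K-K')^*e=\lambda^{3/2}\Lambda^{-1/2}(\Lambda+\lambda)^{-1}e$. By the spectral theorem for $F$,
$$\int_{\mathbb C}\|(K-K')^*e\|^2\le\int_{\mathbb C}\frac{\lambda^3}{|z|(|z|+\lambda)^2}=2\pi\lambda^2 .$$
Summing over an eigenbasis of $V$ gives $\int\mathcal N_P(z,r)\le16\pi\operatorname{Tr}V^2$. ∎

## 3. Estimates for admissible noise

In this section $A=P+\delta W$, where $\|P\|\le1$, $0<\delta\le1$ and $W$ is admissible. Constants depend only on $p$ and $D$. An event is **likely** if it has probability $1-O(n^{-2})$. By Borel–Cantelli, likely events hold almost surely for all large $N$. By Markov's inequality, $\|W\|_2\le n^2$ is likely.

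**Lemma 6.** *Let $\xi$ be a row of $W$, let $\Gamma$ be an orthogonal projection of rank $k$, and let $y\in\mathbb C^n$. Then*
$$\mathbb P\big(\|\Gamma(\xi-y)\|\le c\sqrt k\big)\le Ce^{-ck}.$$

*Proof.* Let $\xi'$ be an independent copy of $\xi$. For large $C_0=C_0(p)$, the set $I=\{i:p<|\xi_i-\xi_i'|\le C_0\}$ contains each index independently with probability at least $p/2$. Since $0\le\Gamma_{ii}\le1$, Chernoff's bound gives $\sum_{i\in I}\Gamma_{ii}\ge pk/4$ outside an event of probability $e^{-pk/16}$.

With independent uniform signs $\tau_i$, the vector with coordinates $(\xi_i+\xi_i')/2+\tau_i(\xi_i-\xi'_i)/2$ has the law of $\xi$. Condition on everything except $(\tau_i)_{i\in I}$. The norm in question is then a convex $C_0$-Lipschitz function of these signs, with second moment at least $p^3k/16$.

By Talagrand's inequality [T], this function deviates from its median by $t$ or more with probability at most $4e^{-ct^2}$. The median is therefore at least $(p^3k/16)^{1/2}-C$, and the claim follows. ∎

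**Proposition 7.** *Let $t_0=\delta e^{-C_1\log^2n}$ with $C_1$ large. It is likely that*
$$\operatorname{Area}\{z\in D:s_{\min}(A-z)\le t_0\}\le Cn^{-3}.$$

*Proof.* Cover $D$ by $O(n^8)$ squares of side $n^{-4}$. In each square fix $m=\lceil C_2\log n\rceil$ points $z_1,\dots,z_m$ at mutual distance at least $n^{-5}$. Put $\beta=\delta n^{-10m}$.

*Step 1: a column of the resolvent is rarely large at all $m$ points.* Fix a square and an index $j$. Let $\mathcal B$ be the event that $\|W\|\le n^2$ and that, for every $l$, the matrix $A-z_l$ is invertible with $\|(A-z_l)^{-1}e_j\|\ge1/\beta$. We claim that $\mathbb P(\mathcal B)\le Ce^{-cm}$.

Condition on all rows except row $j$. We may assume that some value of row $j$ produces $\mathcal B$. Then the other $n-1$ rows of $A-z_l$ have a one-dimensional kernel. Choose a unit vector $v_l$ in it, depending only on the conditioning. On $\mathcal B$,
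$$(A-z_l)v_l=\alpha_le_j,\qquad|\alpha_l|\le\beta .$$

Let $q_l(x)=\prod_{i\ne l}(x-z_i)$. Since $\|A-z_i\|\le n^3$, telescoping gives $\|q_l(A)v_i-q_l(z_i)v_i\|\le mn^{3m}\beta$. Given $a\in\mathbb C^m$, choose $l$ with $|a_l|$ maximal. Then
$$n^{3m}\Big\|\sum_i a_iv_i\Big\|\ge\Big\|q_l(A)\sum_i a_iv_i\Big\|\ge(n^{-5m}-m^2n^{3m}\beta)|a_l| .$$
So the $n\times m$ matrix $V=(v_1,\dots,v_m)$ has least singular value at least $n^{-9m}$. This conclusion concerns only the conditioned rows.

If $\xi$ is row $j$ of $W$, then $(\alpha_l)_l=\delta V^{\mathsf T}(\xi-y)$ for a fixed vector $y$. Let $\Gamma$ be the rank $m$ projection onto $(\ker V^{\mathsf T})^\perp$. On $\mathcal B$,
$$\|\Gamma(\xi-y)\|\le n^{9m}\sqrt m\,\beta/\delta=\sqrt m\,n^{-m}.$$
Lemma 6 proves the claim. For large $C_2$, it is therefore likely that $\mathcal B$ occurs for no square and no $j$.

*Step 2: from one point to $m$ points.* Let $Z$ consist of the eigenvalues of $A$ and the zeros of those entries of $\operatorname{adj}(A-z)$ that do not vanish identically. Then $|Z|\le n^3$. Outside a set of area $16\pi n^{-3}$ we thus have $\operatorname{dist}(z,Z)\ge4n^{-3}$.

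Take such a $z\in D$, and let $z'$ lie in the same square. Then $|z'-\zeta|/|z-\zeta|\in[1-\frac1{2n},1+\frac1{2n}]$ for all $\zeta\in Z$. Factoring the numerator and denominator in Cramer's rule gives
$$|(A-z')^{-1}_{ij}|\ge\tfrac14|(A-z)^{-1}_{ij}|\qquad\text{for all }i,j.$$
If $s_{\min}(A-z)\le\beta/(4n)$, some entry of $(A-z)^{-1}$ has modulus at least $4/\beta$. When $\|W\|\le n^2$, this forces one of the events $\mathcal B$. Finally, $t_0\le\beta/(4n)$ for large $C_1$. ∎

On the exceptional set of Proposition 7, we use $U_A^\eta\le Cn\log n$ and the local square integrability of $\log|z|$. Together with (2.1), this shows that it is likely that, for all $0<\eta\le1$,
$$0\le\int_D(U_A^\eta-U_A^0)\le C+\int_{t_0}^\infty\Big(\int_D\mathcal N_A(z,t)\Big)\frac{\eta^2}{t^2+\eta^2}\frac{dt}t.\tag{3.1}$$

The next lemma follows the argument of Tao and Vu [TV].

**Lemma 8.** *It is likely that $\int_D\mathcal N_A(z,t)\le C(nt/\varepsilon+\log n)$ for all $t>0$.*

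*Proof.* Fix $z$, and let $A_k$ consist of the first $n-k$ rows of $A-z$. By Lemma 6, the following holds with probability at least $1-n^{-3}$: for all $C\log n\le k<n$, each row of $A_k$ has distance $d_i\ge c\delta\sqrt k$ from the span of the others. On this event,
$$\sum_i s_i(A_k)^{-2}=\sum_i d_i^{-2}\le \frac{Cn}{\delta^2k}.$$
By interlacing, $\mathcal N_A(z,t)\le k+C(nt/\varepsilon)^2/k$. Taking $k=\lceil nt/\varepsilon+C\log n\rceil$ gives the desired bound at $z$; it is trivial if $k\ge n$.

By Fubini and Markov, it is likely that the exceptional $z\in D$ have area at most $1/n$. On that set use $\mathcal N_A\le n$. ∎

## 4. Proofs of Theorems 4 and 1

*Proof of Theorem 4.* Put $E=\delta W$ and $A=P+E$. Hadamard's inequality and independence of the rows give $\mathbb E\det(1+EE^*/\varepsilon)\le(1+\varepsilon/p)^n$. So it is likely that
$$\sum_j\log(1+s_j(E)^2/\varepsilon)\le C(n\varepsilon+\log n).\tag{4.1}$$
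We work on all the likely events above, and fix $\eta\in(0,\frac12)$.

Let $q=\#\{j:s_j(E)>\sqrt\varepsilon\}$. By (4.1), $q\le C(n\varepsilon+\log n)$. If $\varepsilon\le n^{-3}$, then $\|E\|\le\varepsilon n^{3/2}\le\sqrt\varepsilon$, so $q=0$. Otherwise $L\le3\log n$. In both cases
$$qL\le C(n\varepsilon L+\log^2n)=o(n).$$

We now estimate (3.1). By Lemma 8, the range $t_0\le t\le\varepsilon^2$, if nonempty, contributes $O(n\varepsilon+\log^3n)$. For $t\ge\varepsilon^2$, use $\mathcal N_A(z,t)\le\mathcal N_P(z,t+\sqrt\varepsilon)+q$ and Lemma 5 to get
$$\int_D\mathcal N_A(z,t)\le Cn\big(\theta+\varepsilon+\min(t^2,1)\big)+Cq .$$
This range contributes at most $C(n\theta+n\varepsilon+q)L+Cn\eta^2\log(1/\eta)$. Hence
$$\limsup_N\frac1n\int_D|U_A^\eta-U_A^0|\le C\eta^2\log(1/\eta).\tag{4.2}$$

Once $\sqrt\varepsilon\le\eta$, we have $s/\eta\le s^2/\varepsilon$ for $s>\sqrt\varepsilon$. So (2.2) and (4.1) give
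$$|U_A^\eta-U_P^\eta|\le n\sqrt\varepsilon/\eta+C(n\varepsilon+\log n)=o(n).\tag{4.3}$$

Normality of $F$ gives $\|F^*\Pi-P^*\Pi\|_2^2=n\theta$. By telescoping, for any polynomial $g$,
$$n^{-1}\operatorname{Tr}g\big((P-z)^*(P-z)\big)=\int g(|\zeta-z|^2)\,d\nu_N(\zeta)+O(\sqrt\theta)$$
uniformly on $D$. By Weierstrass approximation, $n^{-1}U_P^\eta\to\frac12\int\log(|\zeta-z|^2+\eta^2)\,d\nu(\zeta)$ uniformly on $D$.

Combine this with (4.2) and (4.3), and let $\eta\to0$. Almost surely, $n^{-1}U_A^0\to\int\log|\zeta-z|\,d\nu(\zeta)$ in $L^1(D)$. Exhausting $\mathbb C$ by discs and using (2.1) gives vague convergence to $\nu$. Since $\nu$ is a probability measure, the convergence is weak. ∎

*Proof of Theorem 1.* Let $F$ be multiplication by $f$. By (B1), $\nu_N\to f_*\mu$. Decompose $X\times X$ into shells of width $N^{-1/2}$ around the diagonal. Then (B1) and (1.2) give
$$\|(1-\Pi)f\Pi\|_2^2=\tfrac12\iint|f(x)-f(y)|^2|\Pi(x,y)|^2d\mu\,d\mu=O(N^{d-s}).$$
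Thus $\theta=O(N^{-s})$, also after adding an operator of norm $O(N^{-1/2})$. Apply Theorem 4. ∎

## 5. Conjugation and the proof of Theorem 2

From now on $f$ is smooth and $P=T(f)$. By (B2),
$$\mathcal C:=PP^*-P^*P=hT(b)+O(h^2),\qquad b=\pm2\{\operatorname{Re}f,\operatorname{Im}f\}.$$
The use of exponential weights below follows an idea of Melin and Sjöstrand [MS]. See [S] for its use in disproving Weyl asymptotics for analytic differential operators.

**Lemma 9.** *Let $\gamma>0$ and $\ell=\ell_N\ge0$. Suppose that $\ell=O(\log N)$, or that the data are analytic and $\ell\le c_\gamma N$ for a suitable $c_\gamma>0$. Then, for large $N$ and all $E$ with $\|E\|\le3he^{-\ell}$,*
$$\sum_j|\lambda_j(P+E)|^2\le n\int|f|^2d\mu-nh\ell\Big(\int|b|\,d\mu-\gamma\Big)+Cnh.$$

*Proof.* Choose a smooth real $g$ with $|g|\le1$ and $\int gb\,d\mu\le-\int|b|\,d\mu+\gamma/4$. We shall construct a self-adjoint $G$ with $\|G\|\le1$ such that $P_\tau=e^{\tau G}Pe^{-\tau G}$ satisfies, at $\tau=\ell/2$,
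$$\operatorname{Tr}(G\mathcal C)\le-nh\Big(\int|b|\,d\mu-\frac\gamma2\Big),\qquad [G,P]=O(h),\qquad P_\tau=P+\tau[G,P]+O(\tau^2h^2).\tag{5.1}$$
This suffices. Indeed, (5.1) gives
$$\|P_\tau\|_2^2=\|P\|_2^2+\ell\operatorname{Tr}(G\mathcal C)+O(n\ell^2h^2),$$
and the error is at most $\gamma nh\ell/2$ when $\ell h$ is small. Moreover $\|P\|_2^2\le\operatorname{Tr}T(|f|^2)$ and $\|e^{\tau G}Ee^{-\tau G}\|\le3h$. The lemma then follows from Schur's inequality $\sum|\lambda_j(M)|^2\le\|M\|_2^2$, applied to $M=e^{\tau G}(P+E)e^{-\tau G}$.

*Smooth case.* Take $G=T(g)$. By (B2), $\|\operatorname{ad}_G^kP\|=O(h^k)$ for each $k$. The Taylor remainder of order $k$ for $P_\tau$ is $O(e^\ell(\tau h)^k)$. Since $\ell=O(\log N)$, this is $O(\tau^2h^2)$ for large fixed $k$. The trace bound follows from (B1) and (B2).

*Analytic case.* We first show that, for every sufficiently small fixed $t>0$,
$$\|e^{Ntg}Pu\|\le C\|e^{Ntg}u\|,\qquad u\in H^0(X,\mathcal L^N).\tag{5.2}$$
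Use finitely many local trivializations and fix a small $r>0$. By (B3), up to an error of pointwise norm $O(e^{-cN})\|u\|$,
$$Pu(x)=N^d\int_{|y-x|<r,\ w=\bar y}e^{N(\Psi(x,w)-\Psi(y,w))}\,\tilde a_N(x,y,w)\,u(y)\,dy\wedge dw .$$
Here $\tilde a_N$ is holomorphic and uniformly bounded. It incorporates the holomorphic extensions of $f$ and of the volume density.

Put $\Phi_t=\Phi-2tg$. The mixed Hessian of $\Psi$ is invertible, so there is $\zeta=\zeta(x)=O(t)$ with $\partial_1\Psi(x,\bar x+\zeta)=\partial\Phi_t(x)$. Let $\chi$ be a smooth cutoff supported in the open ball of radius $r$ and equal to $1$ near $0$. The integrand is a holomorphic form of top degree in $(y,w)$, so it is closed. By Stokes' theorem we may replace the contour by
$$w(y)=\bar y+\chi(y-x)\zeta .$$

Consider the function
$$\Theta_t(y)=\operatorname{Re}\big(\Psi(x,w(y))-\Psi(y,w(y))\big)+\tfrac12\Phi_t(y)-\tfrac12\Phi_t(x).$$
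By the choice of $\zeta$, it vanishes at $y=x$ together with its gradient. For small $r$, the function $\Theta_0$ is uniformly strictly concave on the ball. Also $\|\Theta_t-\Theta_0\|_{C^2}=O_r(t)$. So $\Theta_t(y)\le-c|x-y|^2$ for small $t$, uniformly in $x$. In terms of pointwise Hermitian norms, we obtain
$$e^{Ntg(x)}|Pu(x)|\le CN^d\int e^{-cN\operatorname{dist}(x,y)^2}e^{Ntg(y)}|u(y)|\,d\mu(y)+Ce^{-cN+2Nt}\|e^{Ntg}u\|.$$
The Schur test proves (5.2).

Now define
$$G=(2Nt)^{-1}\log T(e^{2Ntg}).$$
Then $\|G\|\le1$ and $\|e^{NtG}u\|=\|e^{Ntg}u\|$. Applying (5.2) to $f$ and to $\bar f$, and taking an adjoint, gives $\|P_{\pm Nt}\|\le C$. The norm of the entire function $\tau\mapsto P_\tau$ depends only on $\operatorname{Re}\tau$. By the three-lines theorem it is bounded by $C$ on $|\operatorname{Re}\tau|\le Nt$. Cauchy's estimates give the last two assertions of (5.1) for $|\tau|\le Nt/2$, with constants depending on $t$.

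It remains to prove the trace bound. The operator Jensen inequality gives $G\ge T(g)$. Let $e_x$ be the normalized reproducing kernel at $x$, so that $|e_x(y)|^2=|\Pi(x,y)|^2/\rho(x)$. The scalar Jensen inequality and the Gaussian bound in (B3) give
$$\langle Ge_x,e_x\rangle\le\frac1{2Nt}\log\int e^{2Ntg}|e_x|^2d\mu\le g(x)+Ct+\frac C{Nt},$$
with $C$ independent of $t$. Integrating against $\rho\,d\mu$ shows that the nonnegative operator $G-T(g)$ has trace at most $Cn(t+1/(Nt))$. Hence
$$\operatorname{Tr}(G\mathcal C)=nh\Big(\int gb\,d\mu+O(t)+o(1)\Big).$$
Choose $t$ small in terms of $\gamma$ and $g$, and then choose $c_\gamma$ small. ∎

*Proof of Theorem 2.* Apply Lemma 9 with $\gamma=\frac12\int|b|\,d\mu$ and $\ell=\min(c_\gamma,a/2)N$. This gives the stated inequality.

If $L=o(N)$, Theorem 1 applies. Otherwise, since $\|W\|\le n^2$ is likely, there are $a>0$ and a subsequence along which almost surely $\|\delta W\|\le e^{-aN}$ eventually. Along it the spectra are uniformly bounded, while the second moments stay below $\int|f|^2d\mu-a'$. So the Weyl law fails. ∎

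## 6. The second term

Write $\mathcal N=\mathcal N_P$, $U^t=U_P^t$ and $s_j=s_j(P-z)$. For fixed $\alpha\in(0,1]$, put $\eta=\alpha\sqrt h$ and
$$B=P-z,\quad Q=B^*B,\quad\tilde Q=BB^*=Q+\mathcal C,\quad R=(Q+\eta^2)^{-1},\quad\tilde R=(\tilde Q+\eta^2)^{-1}.$$
Also put $K_t(z)=\sum_jt^2/(s_j^2+t^2)$. By (B2), uniformly in $z$,
$$T(|f-z|^2)=Q+O(h)=\tilde Q+O(h).\tag{6.1}$$
Lemma 5, the bound $\mathcal N\le n$, and integration over the singular value give, for $0<t\le1$,
$$\int_{\mathbb C}\mathcal N(z,t)\le Cn(h+t^2),\qquad\int_DK_t\le Cn\Big(h+t^2\log\frac2t\Big),\qquad\int_{\mathbb C}\eta^4\operatorname{Tr}R^2\le Cnh.\tag{6.2}$$

Using $BR=\tilde RB$, direct differentiation gives $\partial_zU^\eta=-\frac12\operatorname{Tr}RB^*$ and $\partial_{\bar z}(RB^*)=-\eta^2R\tilde R$. Since $RB^*=-z^{-1}+O(|z|^{-2})$ at infinity, it follows that
$$\Delta U^\eta=2\eta^2\operatorname{Tr}R\tilde R,\qquad\int_{\mathbb C}\eta^2R\tilde R=\pi I.\tag{6.3}$$

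### 6.1 The deterministic main term

**Lemma 10.** *For $\phi\in C_c^\infty(\mathbb C)$, uniformly in $0<t\le h$,*
$$n\int\phi(f)\,d\mu-\frac1{2\pi}\int\Delta\phi\,U^t=\frac1{2\pi}\int_t^{\sqrt h}\Big(\int\Delta\phi\;\mathcal N(z,r)\Big)\frac{dr}r+o(nh\log N).$$

*Proof.* By (6.3),
$$J:=\operatorname{Tr}T(\phi\circ f)-\frac1{2\pi}\int\Delta\phi\,U^\eta=\frac{\eta^2}\pi\int_{\mathbb C}\operatorname{Tr}\big[T(\phi\circ f-\phi(z))R\tilde R\big].$$
Take $D\supset\operatorname{supp}\phi$. The complement of $D$ contributes $O(nh)$. On $D$, write
$$T(\phi\circ f-\phi(z))=\partial\phi(z)B+\bar\partial\phi(z)B^*+T(\psi_z),\qquad|\psi_z|\le C|f-z|^2.$$
By Cauchy–Schwarz and (6.1),
$$|\operatorname{Tr}T(\psi_z)R\tilde R|\le C\|(f-z)R\|_2\|(f-z)\tilde R\|_2\le C(\operatorname{Tr}R+h\operatorname{Tr}R^2).$$

For the linear terms we have
$$\operatorname{Tr}BR\tilde R=\partial_{\bar z}\operatorname{Tr}R,\qquad\operatorname{Tr}B^*R\tilde R=\partial_z\operatorname{Tr}R+\operatorname{Tr}B^*[R,\tilde R].$$
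After integration by parts, the two derivatives contribute $O(\eta^2\int_D\operatorname{Tr}R)$ to $J$. For the commutator,
$$[R,\tilde R]=R\tilde R[Q,\tilde Q]\tilde RR=R\tilde R\big(B^*[P,\mathcal C]+[P^*,\mathcal C]B\big)\tilde RR .$$
Both commutators with $\mathcal C$ are $O(h^2)$ by (B2). The norms of $B^*R$, $\tilde RB^*$ and $B\tilde R$ are $O_\alpha(h^{-1/2})$, because $\tilde Q-Q=O(h)$. Estimating the two remaining resolvents in Hilbert–Schmidt norm gives $|\operatorname{Tr}B^*[R,\tilde R]|\le C_\alpha h\operatorname{Tr}R^2$.

Since $\eta^2\operatorname{Tr}R=K_\eta$, the bounds (6.2) now yield
$$|J|\le C\alpha^2nh\log N+C_\alpha nh,$$
with $C$ independent of $\alpha$.

Finally, $0\le U^r-\sum_j\log\max(s_j,r)\le K_r$ for every $r>0$, and
$$\sum_j\log\max(s_j,\eta)-\sum_j\log\max(s_j,t)=\int_t^\eta\mathcal N(z,r)\frac{dr}r .$$
By (6.2), replacing the upper limit $\eta$ by $\sqrt h$ costs $O_\alpha(nh)$ after integration in $z$. So the error in the lemma is at most $C\alpha^2nh\log N+C_\alpha nh$. Let $N\to\infty$, and then $\alpha\to0$. ∎

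### 6.2 A sharp upper bound for the count

Define the measure
$$\mathfrak m=\tfrac\pi2f_*(|b|\mu).$$
It is absolutely continuous, since $f$ is a submersion wherever $b\ne0$.

**Lemma 11.** *If $r=o(\sqrt h)$ and $w\ge0$ is continuous, then*
$$\limsup_N\frac1{nh}\int w(z)\,\mathcal N(z,r)\le\int w\,d\mathfrak m.$$

*Proof.* Only $|z|\le2$ matters, and by approximation we may take $w$ smooth and positive. Choose a smooth $v>0$ on $X$ with $v^2>w(f)b_+$. Then choose $\alpha$ so small that $v^2\ge w(f)(b+\alpha^2)$. Put $V=T(v)$ and $V'=T(1/v)$.

Let $e$ be a unit eigenvector of $Q$ with eigenvalue at most $r^2$. Then $\|(f-z)e\|^2=O(h)$ by (6.1), and $\|BV'e\|=O(r+h)$ by (B2). Therefore, uniformly in $z$ and $e$,
$$\begin{aligned}\langle\tilde R^{-1}V'e,V'e\rangle&=\|BV'e\|^2+\langle V'(\mathcal C+\eta^2)V'e,e\rangle\\&\le h\langle T(1/w(f))e,e\rangle+o(h)=h/w(z)+o(h).\end{aligned}$$
Since $\langle Ve,V'e\rangle=1+O(h)$, Cauchy–Schwarz gives $\langle\tilde RVe,Ve\rangle\ge(1-o(1))w(z)/h$. Taking the trace in an eigenbasis of $Q$, where all terms are nonnegative, we find
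$$\eta^2\operatorname{Tr}RV\tilde RV\ge(1-o(1))\,h^{-1}w(z)\mathcal N(z,r).$$

On the other hand, $[R,V]=R([V,P^*]B+B^*[V,P])R$, so $\|[R,V]\|_2\le Ch\eta^{-1}\|R\|_2$. By (6.3) and (6.2),
$$\int_{\mathbb C}\eta^2\operatorname{Tr}RV\tilde RV=\pi\operatorname{Tr}V^2+O\Big(h\eta\int_{\mathbb C}\operatorname{Tr}R^2\Big)=\pi n\int v^2d\mu+o(n).$$
Letting $v^2$ approach $w(f)b_+$ bounds the limsup by $\pi\int w(f)b_+\,d\mu$.

If $w=\partial_{\operatorname{Re}z}w_1$, then $w(f)b=\pm2\{w_1(f),\operatorname{Im}f\}$. A Poisson bracket has integral zero, so $\pi\int w(f)b_+\,d\mu=\int w\,d\mathfrak m$. ∎

### 6.3 Gaussian determinants

**Lemma 12.** *Let $W$ be standard complex Gaussian, $A=P+\delta W$, $\varepsilon\le h^{1/2+c}$ and $t=\varepsilon\sqrt h$. Then*
$$\mathbb E\int_D|U_A^0-U^t|=o(nh\log N).$$
*No lower bound on $\varepsilon$ is required.*

*Proof.* Fix $z$, and put $K=K_{2\varepsilon}(z)$ and $Y=U_A^0(z)-U^t(z)$. By unitary invariance we may take $B=\operatorname{diag}(s_j)$.

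*Lower bound.* Let $k=\mathcal N(z,t)\le2K$. Let $B_1$ and $W_1$ be the $k\times k$ blocks corresponding to the singular values $s_j\le t$. The law of $W$ is unchanged when all entries outside $W_1$ are multiplied by a common phase. By subharmonicity, deleting these entries does not increase $\mathbb E\log|\det(B+\delta W)|$. The same argument, applied to $\zeta\mapsto\log|\det(\zeta B_1+\delta W_1)|$, allows us to delete $B_1$.

The variable $|\det W_1|^2$ is a product of independent Gamma variables of shapes $1,\dots,k$. Hence
$$\mathbb EU_A^0(z)\ge\sum_{s_j>t}\log s_j+k\log\delta+\tfrac12k\log k-Ck.$$
Since $t=\delta\sqrt{nh}$ and $k\log(k/(nh))\ge-nh$, we get $\mathbb EY\ge-C(K+nh)$.

*Upper bound.* Expand the determinant in principal minors of $W$. These are orthogonal, and a minor of size $j$ has second moment $j!$. Thus
$$\mathbb E|\det(B+\delta W)|^2=\int_0^\infty e^{-u}\det(Q+u\delta^2)\,du .$$
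Considering $u\le4n$ and $u>4n$ separately gives
$$\frac d{du}\log\det(Q+u\delta^2)=\frac{K_{\delta\sqrt u}}u\le\frac Ku+\frac14 .$$
So $\det(Q+u\delta^2)\le e^{2U^t}\max(1,u/(nh))^Ke^{u/4}$. Using $\sup_u u^Ke^{-u/4}=(4K/e)^K$, we obtain
$$\mathbb Ee^{2Y}\le2\max\Big(1,\frac{2K}{nh}\Big)^K,\qquad\text{hence}\qquad\mathbb EY_+\le1+\frac K2\log_+\frac{2K}{nh}.$$
Together with the lower bound and $nh\gtrsim1$, this gives
$$\mathbb E|Y|\le K\log_+\frac{2K}{nh}+C(K+nh).\tag{6.4}$$

*Integration in $z$.* By (6.2), $\int_DK=O(nh)$. It remains to treat the logarithmic term in (6.4).

By Sard's theorem, the critical values of $f$ form a compact set of zero area, and hence of zero $\mathfrak m$-measure. Given $\gamma>0$, choose a continuous $0\le w\le1$, equal to $1$ near this set, with $\int w\,d\mathfrak m\le\gamma$. With $r=h^{(1+c)/2}$ we have $K\le\mathcal N(z,r)+8(\varepsilon/r)^2K_r$. Lemma 11 and (6.2) therefore give $\int_DwK\le(\gamma+o(1))nh$.

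Next, by (6.1), a unit section $u$ with $\|Bu\|\le r'$ has at least half its mass in $\{|f-z|^2\le2(r'^2+Ch)\}$. Summing over an orthonormal family and using (B1) gives $\mathcal N(z,r')\le Cn(r'^2+h)$, uniformly for $z$ in a compact set of regular values. Thus $K\le C_wnh$ on $D\cap\operatorname{supp}(1-w)$.

Since $K\le n$ everywhere, we conclude that
$$\int_DK\log_+\frac{2K}{nh}\le(\gamma+o(1))\,nh\log(2N)+C_wnh .$$
As $\gamma$ is arbitrary, the lemma follows. ∎

### 6.4 A Weyl law for the very small singular values

**Proposition 13.** *Let $r=o(\sqrt h)$. Suppose that $\log(1/r)=O(\log N)$, or that the data are analytic and $\log(1/r)=o(N)$. Then, for every continuous $w$,*
$$\frac1{nh}\int w(z)\,\mathcal N(z,r)\longrightarrow\int w\,d\mathfrak m .$$

*Proof.* By Lemma 11, it suffices to show that the lower limit of the total masses is at least $\mathfrak m(\mathbb C)=\frac\pi2\int|b|\,d\mu$.

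Fix $\beta\ge1$ and $\gamma>0$. Put $\ell=\beta\log(1/r)$, and introduce an auxiliary Gaussian perturbation with $\varepsilon=he^{-\ell}$. Let $t=\varepsilon\sqrt h$. With probability tending to one, $\|\delta W\|\le3\varepsilon$, so Lemma 9 applies.

Choose $\phi\in C_c^\infty(\mathbb C)$ equal to $|z|^2$ on $|z|\le2$. Comparing Lemma 9 with (2.1) and Lemmas 10 and 12 gives the deterministic inequality
$$nh\ell\Big(\int|b|\,d\mu-\gamma\Big)\le\frac2\pi\int_t^{\sqrt h}\Big(\int_{\mathbb C}\mathcal N(z,r')\Big)\frac{dr'}{r'}+o(nh\log N).$$

Split the integral at $r'=r$. Below $r$ use the monotonicity of $\mathcal N$, and above $r$ use (6.2). Since $\log N\le2\log(1/r)$, we have $\log(r/t)\le(\beta+2)\log(1/r)$. Dividing by $nh\log(1/r)$ gives
$$\beta\Big(\int|b|\,d\mu-\gamma\Big)\le\frac{2(\beta+2)}\pi\liminf_N\frac1{nh}\int_{\mathbb C}\mathcal N(z,r)+C,$$
where $C$ is independent of $\beta$. Let $\beta\to\infty$ and $\gamma\to0$. ∎

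### 6.5 Proof of Theorem 3

In case 1, put $t=\varepsilon\sqrt h$. Since $L\ge\frac12\log N$, Lemma 12 gives, in probability,
$$\int_D|U_A^0-U^t|=o(nhL).\tag{6.5}$$

In case 2, put $t=\varepsilon n^3$. Almost surely, $\|\delta W\|\le\varepsilon n^{3/2}$ for large $N$. Then (2.2) gives $|U_A^t-U^t|\le1$, and Lemma 5 gives $\int_D\mathcal N_A(z,r)\le Cn(h+\min(r^2,1))$. Apply (3.1) with $t$ in place of $\eta$. Since $\log(t/t_0)=O(\log^2N)$, we get
$$\int_D|U_A^0-U^t|=O(nh\log^2N).$$
So (6.5) holds almost surely.

In both cases $t\le h$ and $\log(\sqrt h/t)=(1+o(1))L$. By (2.1), (6.5) and Lemma 10,
$$n\int\phi(f)\,d\mu-\sum_j\phi(\lambda_j)=\frac1{2\pi}\int_t^{\sqrt h}\Big(\int\Delta\phi\;\mathcal N(z,r)\Big)\frac{dr}r+o(nhL).$$

Proposition 13 applies to every sequence $r_N\in[t,\sqrt h/\log N]$, so its conclusion holds uniformly on this interval. By (6.2), the remaining values of $r$ contribute $O(nh\log\log N)$. The right side is therefore
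$$\frac{nhL}{2\pi}\int\Delta\phi\,d\mathfrak m+o(nhL)=\frac{nhL}{2}\int(\Delta\phi)(f)\,\big|\{\operatorname{Re}f,\operatorname{Im}f\}\big|\,d\mu+o(nhL).$$
Dividing by $n$ proves the theorem. ∎
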